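\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.1cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pO}{{\partial\Omega}}

\title[Regularity for steady flows with viscous heating]{Regularity of weak solutions to a system of Navier--Stokes and heat equations modelling steady three-dimensional flows with viscous heating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stationary incompressible Navier--Stokes--Fourier system in a bounded three-dimensional domain, with viscous heating and a temperature-dependent viscosity. The viscosity is any continuous positive function with a finite positive limit at high temperatures; neither its oscillation nor the data are assumed to be small. Under Newton's law of cooling we prove that every weak solution is H\"older continuous up to the boundary, and smooth if the data are smooth. If the wall temperature is prescribed, every weak solution is bounded and is regular in the interior. The proofs pair an energy estimate for the velocity with an iteration estimate for the temperature on each length scale. Under Newton's law the same pairing gives a contraction inequality in $L^\infty$, and hence uniqueness of weak solutions for small loads and, in creeping flow, for large loads.
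\end{abstract}

\maketitle

{\small\noindent\textit{Key words:} Navier--Stokes--Fourier system; viscous heating; temperature-dependent viscosity; regularity; weak Harnack inequality; uniqueness.

\noindent\textit{AMS subject classifications:} 35B65, 35Q35, 35J57, 76D03, 80A19}

\section*{Introduction}

Friction in a viscous liquid produces heat, and heat changes the viscosity. In lubricants, polymer melts and magma the viscosity can vary by orders of magnitude within one flow. This feedback creates hot spots and can lead to several steady states for the same load \cite{DKLR}. A basic question about the mathematical model is whether a steady hot spot can be singular: can a flow of finite energy have a discontinuous velocity or an infinite temperature?

Steady flows of this kind are described by the Navier--Stokes equations with viscosity $\nu(\theta)$, coupled to an equation for the temperature $\theta$ with source $2\nu(\theta)|e(u)|^2$, where $e(u)$ is the rate of strain. The same equations appear in one-equation turbulence models. Weak solutions for large data were constructed, under various boundary conditions, in \cite{Co97,Le,Na}. The energy estimate places the heat source only in $L^1$.

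In two dimensions the Meyers estimate $\nabla u\in L^p$, for some $p>2$, already makes the temperature continuous, and regularity follows, see \cite{BCLM,CS}. In three dimensions this argument needs $p>3$, which the Meyers estimate provides only for a viscosity of small oscillation. In the scalar analogue, the thermistor problem, one can use a maximum principle \cite{Ci} or De Giorgi's theorem \cite{YL}. Neither is available for the Stokes system, and elliptic systems with bounded measurable coefficients can have unbounded solutions, also in linear elasticity \cite{DG,NS}.

The closest three-dimensional result known to us is due to Lederer and Lewandowski \cite{LL}, who construct a solution with $H^2$ velocity for a space-periodic turbulence model with a concave viscosity. Their argument uses the sign of $\Delta\nu(\theta)$ and the absence of walls. It does not apply to liquids, whose viscosity decreases with temperature. For time-dependent flows, partial regularity is studied in \cite{Co09}, and the local regularity of the temperature in compressible flows in \cite{CMPY}. To our knowledge, the regularity of steady weak solutions in three dimensions, for large data and a viscosity of large oscillation, has remained open even in the interior of the domain.

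We answer this question for every continuous positive viscosity law with a finite positive limit at infinity. This class contains the Arrhenius law. We show that (i) all weak solutions are bounded and have no interior singularities; (ii) under Newton's law of cooling they are regular up to the boundary; and (iii) in the latter case they are unique for small loads and, if convection is neglected, for large loads.

Our uniqueness proof follows the method used by Ptashnyk and Seguin \cite{PS} in a model of plant cell walls. There the elastic moduli depend on a diffusing density whose reaction terms grow linearly with the strain. An energy estimate bounds the difference of two strains in $L^2$ by the difference of the densities in $L^\infty$. An iteration in $L^p$-norms, after Alikakos \cite{Al}, gives the reverse bound, and together they yield a contraction.

The difficulty in our setting is that the source is quadratic in the strain, so that the $L^2$-norm of the strain no longer controls the temperature in $L^\infty$. We first prove regularity, using an energy estimate and an iteration on small balls. The energy estimate compares the velocity with a Stokes flow of constant viscosity. The iteration, in the form of the weak Harnack inequality, compares the temperature with its infimum over the ball. This second comparison uses only the \emph{sign} of the heat source. It shows that each scale on which the viscosity oscillates raises the local infimum of the truncated temperature by a fixed amount. Hence, around any point, the number of such scales is bounded independently of the heat source. On all other scales the dissipated energy decays almost as it does for constant viscosity, and this suffices.

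Finding a scale of small oscillation from the Harnack inequality for a bounded supersolution is a device from the theory of harmonic maps \cite{GH,Me}. The comparison with constant coefficients goes back to Campanato \cite{Ca}.

Section~\ref{s:model} introduces the two boundary value problems and Section~\ref{s:main} states the results. The velocity and the temperature are estimated separately in Sections~\ref{s:vel} and~\ref{s:temp}. These estimates are combined in Sections~\ref{s:I} and~\ref{s:II} to prove regularity, and in Section~\ref{s:uniq} to prove uniqueness. Section~\ref{s:sum} lists what remains open.

\section{Formulation of the mathematical models for steady flows with viscous heating}\label{s:model}

Let $\Omega\subset\R^3$ be a bounded domain with $C^\infty$ boundary and outer unit normal $n$. The velocity $u$, the pressure $\pi$ and the temperature $\theta$ satisfy
\begin{equation}\label{eq:sys}
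\left\{\begin{aligned}
-\dv(2\nu(\theta)e(u))+\Rey\,(u\cdot\nabla)u+\nabla\pi&=f,\qquad \dv u=0&&\text{in }\Omega,\\
-\dv(\kappa(\theta)\nabla\theta)+\Pe\;u\cdot\nabla\theta&=2\nu(\theta)|e(u)|^2+g&&\text{in }\Omega,\\
u&=u_b&&\text{on }\pO,
\end{aligned}\right.
\end{equation}
where $e(u)=\frac12(\nabla u+\nabla u^T)$, and $\Rey$ and $\Pe$ are the Reynolds and P\'eclet numbers. We consider two thermal boundary conditions.

\smallskip
\noindent{\bf Model I.} The wall exchanges heat according to Newton's law, as in \cite{MPZ}:
\[
\kappa(\theta)\,\partial_n\theta+\alpha(\theta-\theta_e)=0\quad\text{on }\pO .
\]
\noindent{\bf Model II.} The wall temperature is prescribed: $\theta=\theta_e$ on $\pO$.

\smallskip
We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$, and set $\Omega_R(x)=\Omega\cap B_R(x)$ and $\cV=\{\varphi\in H^1_0(\Omega)^3:\dv\varphi=0\}$. Infima are essential infima.

\begin{assumption}\label{A}\
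\begin{itemize}
\item[1.] $\nu\in C([0,\infty))$ is positive and has a limit $\nu_\infty\in(0,\infty)$ at infinity. In particular $0<\nu_0\le\nu\le\nu_1$ for some constants $\nu_0,\nu_1$.
\item[2.] $\kappa\in C([0,\infty))$ and $0<\kappa_0\le\kappa\le\kappa_1$.
\item[3.] $\Rey,\Pe,\alpha\ge0$ are constants, and $f\in L^q(\Omega)^3$, $g\in L^q(\Omega)$ for some $q\in(3/2,3)$.
\item[4.] $u_b\in C^1(\overline\Omega)^3$, with $\dv u_b=0$ in $\Omega$ and $u_b\cdot n=0$ on $\pO$. The function $\theta_e\ge0$ is Lipschitz continuous on $\overline\Omega$.
\end{itemize}
\end{assumption}

\noindent{\bf Remark 1.} The ratio $\nu_1/\nu_0$ is arbitrary, and $\nu$ need not be monotone. The Arrhenius and Vogel--Fulcher laws $\nu(\theta)=\nu_*\exp(A/(\theta+\theta_*))$, with $\nu_*,A,\theta_*>0$, are admissible.

\smallskip
We shall use the Kirchhoff variable $v$ and the heat production $H$,
\[
v=K(\theta)=\int_0^\theta\kappa(s)\,ds,\qquad H=2\nu(\theta)|e(u)|^2 ,
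\]
so that $\kappa_0\theta\le v\le\kappa_1\theta$.

\begin{definition}
A weak solution of Model I is a pair $u\in u_b+\cV$, $\theta\in W^{1,6/5}(\Omega)$, with $\theta\ge0$, such that
\begin{align}
\int_\Omega2\nu(\theta)e(u):e(\varphi)&=\Rey\int_\Omega u\otimes u:\nabla\varphi+\int_\Omega f\cdot\varphi,\label{eq:wu}\\
\int_\Omega\nabla v\cdot\nabla\phi+\Pe\int_\Omega(u\cdot\nabla\theta)\phi&=\int_\Omega(H+g)\phi+\alpha\int_\pO(\theta_e-\theta)\phi\label{eq:wt}
\end{align}
for all $\varphi\in\cV$ and $\phi\in C^1(\overline\Omega)$. For Model II we require instead that $\theta-\theta_e\in W^{1,6/5}_0(\Omega)$ and that \eqref{eq:wt} holds for $\phi\in C^1_c(\Omega)$.
\end{definition}

Since $u\in L^6$, the function $u\cdot\nabla\theta$ is integrable, and $\int_\Omega(u\cdot\nabla\theta)\phi=-\int_\Omega\theta u\cdot\nabla\phi$.

\section{Statement of the main results}\label{s:main}

The first two theorems apply to every weak solution, however it was obtained. We call the data \emph{smooth} if $\nu,\kappa\in C^\infty([0,\infty))$ and $f,g,u_b,\theta_e\in C^\infty(\overline\Omega)$.

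\begin{theorem}\label{th:I}
Let Assumption~\ref{A} hold. There is $\gamma\in(0,1)$, depending only on $\Omega,\nu_0,\nu_1,q$, such that every weak solution of Model I satisfies $\theta\in H^1(\Omega)$ and
\[
\|u\|_{C^\gamma(\overline\Omega)}+\|\theta\|_{C^\gamma(\overline\Omega)}\le C .
\]
The constant $C$ depends only on the data and on a bound for $\|u\|_{H^1}+\|\theta\|_{W^{1,6/5}}$. If the data are smooth, then $u,\theta\in C^\infty(\overline\Omega)$.
\end{theorem}

\begin{theorem}\label{th:II}
Let Assumption~\ref{A} hold. Every weak solution of Model II satisfies $\|u\|_\infty+\|\theta\|_\infty\le C$, with $C$ depending on the same quantities as in Theorem~\ref{th:I}, and is locally H\"older continuous in $\Omega$. If the data are smooth, then $u,\theta\in C^\infty(\Omega)$.
\end{theorem}

\noindent{\bf Remark 2.} The functions $f$ and $g$ may themselves depend on the solution. By \eqref{eq:wt} and the $L^1$ theory of the Laplacian, $\theta\in L^s(\Omega)$ for all $s<3$. The boundedness and H\"older continuity statements therefore cover a buoyancy force proportional to $\theta$. They also cover the sink $g=-\theta^{3/2}$ of turbulence models whose eddy coefficients satisfy Assumption~\ref{A}.

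\smallskip
In view of the multiple steady states found in \cite{DKLR}, one does not expect uniqueness for all loads. We obtain it at both ends of the range.

\begin{theorem}\label{th:U}
Let Assumption~\ref{A} hold, let $\alpha>0$ and $f\in L^3(\Omega)^3$, and let $\nu$ be Lipschitz continuous. Model I has at most one weak solution in each of the following cases.
\begin{itemize}
\item[(a)] $\|f\|_3+\|u_b\|_{C^1}\le M_0$, where $M_0>0$ depends only on the remaining data.
\item[(b)] $\Rey=\Pe=0$ and $u_b=0$; the function $\nu$ is $C^1$ with $s\nu'(s)\to0$ as $s\to\infty$; and $f=tf_0$, where $f_0$ is not a gradient and $t\ge t_0$. The threshold $t_0$ depends only on $f_0$ and the remaining data.
\end{itemize}
\end{theorem}

The laws in Remark 1 satisfy the condition on $\nu$ in (b).

\section{\textit{A priori} estimates for the velocity for a given viscosity}\label{s:vel}

In this section $\mu$ is a measurable function with $\nu_0\le\mu\le\nu_1$, $F\in L^3(\Omega)^{3\times3}$, and $w\in\cV$ satisfies
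\begin{equation}\label{eq:St}
\int_\Omega2\mu\,e(w):e(\varphi)=\int_\Omega F:\nabla\varphi\qquad\text{for all }\varphi\in\cV .
\end{equation}
We fix $r_0\in(0,1]$, depending only on $\Omega$, so small that $\pO$ is a nearly flat graph in every ball of radius $8r_0$ centred on $\pO$. For $x\in\overline\Omega$ we put
\[
E(x,R)=\int_{\Omega_R(x)}|\nabla w|^2 ,
\]
and we omit $x$ when it is fixed.

\subsection{Comparison with a flow of constant viscosity}

We use two classical facts, see \cite{GM} and \cite[Chapter IV]{Ga}.

\begin{lemma}\label{l:class}
There are $p\in(2,3)$ and $C$, depending only on $\Omega,\nu_0,\nu_1$, such that the following holds for $x\in\overline\Omega$ and $0<R\le r_0$.
\begin{itemize}
\item[(i)] The solution $w$ of \eqref{eq:St} satisfies
\[
\Big(R^{-3}\int_{\Omega_{R/2}}|\nabla w|^p\Big)^{1/p}\le C\big(R^{-3}E(R)\big)^{1/2}+C\Big(R^{-3}\int_{\Omega_R}|F|^p\Big)^{1/p}.
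\]
\item[(ii)] Let $w_0\in H^1(\Omega_R)^3$ be solenoidal and vanish on $\pO\cap B_R$. If $\int e(w_0):e(\varphi)=0$ for all solenoidal $\varphi\in H^1_0(\Omega_R)^3$, then $\sup_{\Omega_{R/2}}|\nabla w_0|^2\le CR^{-3}\int_{\Omega_R}|\nabla w_0|^2$.
\end{itemize}
\end{lemma}

Part (ii) is the local regularity of the Stokes system. We recall why the symmetric gradient causes no difficulty in (i). Let $B_{2r}(x)\subset\Omega$ and let $c$ be the mean of $w$ over this ball, or let $x\in\pO$ and $c=0$. Take a cut-off function $\zeta$ between $B_r$ and $B_{2r}$. Bogovski\u\i's operator gives $\psi\in H^1_0(\Omega_{2r})^3$ with $\dv\psi=\nabla\zeta^2\cdot(w-c)$ and $\|\nabla\psi\|_2\le Cr^{-1}\|w-c\|_{L^2(\Omega_{2r})}$. Testing \eqref{eq:St} with $\zeta^2(w-c)-\psi$ and applying Korn's inequality to $\zeta(w-c)$, we get
\[
E(r)\le\ve E(2r)+C_\ve\int_{\Omega_{2r}}\big(r^{-2}|w-c|^2+|F|^2\big)\qquad\text{for every }\ve>0 .
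\]
The Sobolev--Poincar\'e inequality and Gehring's lemma then give (i).

\begin{lemma}\label{l:comp}
Let $F\in L^m(\Omega)^{3\times3}$ with $3<m<\infty$, and put $\lambda=3-6/m\in(1,3)$. Let $x\in\overline\Omega$, $R\le r_0$, $\sigma\in(0,1/4]$, and let $\bar\mu\in[\nu_0,\nu_1]$ be a constant. Then
\begin{equation}\label{eq:comp}
E(\sigma R)\le C\sigma^3E(R)+C\int_{\Omega_{R/2}}|\mu-\bar\mu|^2|e(w)|^2+CR^\lambda\|F\|_m^2 .
\end{equation}
For every measurable function $\chi$ with $0\le\chi\le1$,
\begin{equation}\label{eq:small}
\int_{\Omega_{R/2}}\chi|\nabla w|^2\le C\Big(R^{-3}\int_{\Omega_{R/2}}\chi\Big)^{1-2/p}\big(E(R)+R^\lambda\|F\|_m^2\big).
\end{equation}
The constants depend only on $\Omega,\nu_0,\nu_1,m$.
\end{lemma}

\begin{proof}
Let $w_1$ be the orthogonal projection of $w$ onto the solenoidal fields in $H^1_0(\Omega_{R/2})^3$, with respect to the form $\int_{\Omega_{R/2}}e(\cdot):e(\cdot)$. Extended by zero, $w_1$ belongs to $\cV$, and $\|\nabla w_1\|_2^2=2\|e(w_1)\|_2^2\le2E(R)$. By \eqref{eq:St},
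\[
2\bar\mu\int|e(w_1)|^2=2\bar\mu\int e(w):e(w_1)=\int2(\bar\mu-\mu)e(w):e(w_1)+\int F:\nabla w_1 .
\]
Since $\int_{\Omega_R}|F|^2\le CR^\lambda\|F\|_m^2$, the quantity $\|\nabla w_1\|_2^2$ is bounded by the last two terms of \eqref{eq:comp}. Lemma~\ref{l:class}(ii) applies to $w_0=w-w_1$ in $\Omega_{R/2}$ and gives $\int_{\Omega_{\sigma R}}|\nabla w_0|^2\le C\sigma^3E(R)$. This proves \eqref{eq:comp}.

Inequality \eqref{eq:small} follows from H\"older's inequality, the bound $\chi^{p/(p-2)}\le\chi$, and Lemma~\ref{l:class}(i).
\end{proof}

\subsection{Decay of the energy in the presence of exceptional scales}

Given $x\in\overline\Omega$, $R_0\le r_0$, $\sigma\in(0,1/4]$ and $\delta>0$, put $R_j=\sigma^jR_0$. We call an index $j\ge0$ \emph{exceptional} if
\begin{equation}\label{eq:exc}
R_j^{-3}\int_{\Omega_{R_j/2}(x)}|\mu-\bar\mu|>\delta\qquad\text{for every constant }\bar\mu\in[\nu_0,\nu_1].
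\end{equation}
Only the number of exceptional indices matters in the next estimate, and not their position.

\begin{proposition}\label{p:decay}
Let $F$, $m$ and $\lambda$ be as in Lemma~\ref{l:comp}. There are $\sigma$, $\delta$ and $C$, depending only on $\Omega,\nu_0,\nu_1,m$, such that if at most $J$ indices are exceptional, then
\[
R^{-\lambda}E(x,R)\le C\sigma^{-\lambda J}\big(R_0^{-\lambda}E(x,R_0)+\|F\|_m^2\big)\qquad\text{for all }0<R\le R_0 .
\]
\end{proposition}

\begin{proof}
If $j$ is not exceptional, choose $\bar\mu$ violating \eqref{eq:exc}. Inequalities \eqref{eq:comp} and \eqref{eq:small}, with $\chi=|\mu-\bar\mu|/\nu_1$ and $\delta\le1$, give
\[
E(R_{j+1})\le C_1\big(\sigma^3+\delta^{1-2/p}\big)E(R_j)+C_1R_j^\lambda\|F\|_m^2 .
\]
As $\lambda<3$, we can fix first $\sigma$ and then $\delta$ so that $C_1(\sigma^3+\delta^{1-2/p})\le\sigma^\lambda/2$. For $a_j=R_j^{-\lambda}E(R_j)$ we obtain
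\[
a_{j+1}\le\tfrac12a_j+A,\qquad A=C_1\sigma^{-\lambda}\|F\|_m^2 .
\]
If $j$ is exceptional, we still have $a_{j+1}\le\sigma^{-\lambda}a_j$.

Thus $\max\{a_j,2A\}$ does not increase at a non-exceptional step, and grows at most by the factor $\sigma^{-\lambda}$ at an exceptional one. Hence $a_j\le\sigma^{-\lambda J}\max\{a_0,2A\}$ for all $j$. Radii between $R_{j+1}$ and $R_j$ cost one more factor $\sigma^{-\lambda}$.
\end{proof}

\section{\textit{A priori} estimates for the temperature for a given velocity}\label{s:temp}

In the first two subsections $(u,\theta)$ is a weak solution of Model I or Model II. All that we use about $H$ is that it is integrable and non-negative.

\subsection{The truncated temperature is a supersolution}

\begin{lemma}\label{l:super}
Let $k>0$, $V=\min\{v,k\}$ and $b=\Pe\,u/\kappa(\theta)$. Then $V\in H^1(\Omega)$ and
\begin{equation}\label{eq:super}
\int_\Omega\nabla V\cdot\nabla\phi+\int_\Omega(b\cdot\nabla V)\phi\ge-\int_\Omega|g|\phi-\frac{\alpha k}{\kappa_0}\int_\pO\phi
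\end{equation}
for all non-negative $\phi\in H^1(\Omega)$ in Model I, and all non-negative $\phi\in H^1_0(\Omega)$ in Model II.
\end{lemma}

\begin{proof}
In Model I the function $v$ solves the Neumann problem $-\Delta v=h$, $\partial_nv=\ell$, where
\[
h=H+g-\Pe\,u\cdot\nabla\theta\in L^1(\Omega),\qquad \ell=\alpha(\theta_e-\theta)\in L^1(\pO).
\]
Approximate $h$ and $\ell$ in $L^1$ by smooth functions $h_i,\ell_i$ with $\int_\Omega h_i+\int_\pO\ell_i=0$. Let $v_i$ be the corresponding solutions having the same mean as $v$. Since $W^{1,6}(\Omega)\subset C(\overline\Omega)$, the $W^{1,6/5}$ estimate for the Neumann problem gives $v_i\to v$ in $W^{1,6/5}(\Omega)$. Testing with $\max\{-k,\min\{v_i,k\}\}$ bounds these truncations in $H^1$. Hence $V\in H^1(\Omega)$.

Let $G\in C^2(\R)$ be concave, with $G'=1$ on $(-\infty,k-\ve]$ and $G'=0$ on $[k,\infty)$. For $0\le\phi\in C^1(\overline\Omega)$, the test function $G'(v_i)\phi$ gives
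\[
\int_\Omega G'(v_i)\nabla v_i\cdot\nabla\phi\ge\int_\Omega G'(v_i)h_i\phi+\int_\pO G'(v_i)\ell_i\phi .
\]
Let $i\to\infty$ and then $\ve\to0$. On the set $\{v<k\}$ we have $\Pe\,u\cdot\nabla\theta=b\cdot\nabla V$ and $\ell\ge-\alpha k/\kappa_0$. Dropping $H\ge0$ we obtain \eqref{eq:super}. It extends to $\phi\in H^1(\Omega)$ because $b\cdot\nabla V\in L^{3/2}(\Omega)$.

In Model II we argue in the same way with the Dirichlet problem for the boundary values $K(\theta_e)$. The $H^1$ bound now comes from testing with truncations of $v_i-K(\theta_e)$.
\end{proof}

We shall apply the weak Harnack inequality, which is proved by Moser's iteration, see \cite{Tr} and \cite[Section~8.6]{GT}. In three dimensions it reads as follows. Let $r\le1$ and let $Z\ge0$ be a bounded $H^1$ solution of
\[
-\dv(\mathcal A\nabla Z)+b\cdot\nabla Z\ge g+\dv\Phi\quad\text{in }B_{4r},
\]
where $\mathcal A$ is bounded, measurable and uniformly elliptic, $b\in L^6$, $g\in L^q$ and $\Phi\in L^\infty$. Then
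\[
\Big(r^{-3}\int_{B_{2r}}Z^2\Big)^{1/2}\le C\Big(\inf_{B_r}Z+r^{2-3/q}\|g\|_{L^q}+r\|\Phi\|_{L^\infty}\Big).
\]
The constant depends only on $q$, the ellipticity constants and a bound for $\|b\|_{L^6}$. The radii $r,2r,4r$ may be replaced by any increasing triple in fixed ratios.

In Model I we write $\int_\pO\phi=\int_\Omega(\nabla\psi\cdot\nabla\phi+\phi\Delta\psi)$, with a fixed smooth $\psi$ satisfying $\partial_n\psi=1$. Then \eqref{eq:super} has the form above and holds for test functions that need not vanish on $\pO$. It therefore persists after flattening the boundary and reflecting evenly. With $\beta=2-3/q\in(0,1)$ we conclude that
\begin{equation}\label{eq:WH}
\Big(R^{-3}\int_{\Omega_{R/2}(x)}(V-c)^2\Big)^{1/2}\le C\Big(\inf_{\Omega_{R/4}(x)}V-c+\Lambda R^\beta\Big)\qquad\text{for all constants }c\le\inf_{\Omega_R(x)}V .
\end{equation}
This holds for $R\le r_0$ in the following two situations:
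\begin{equation}\label{eq:adm}
\begin{aligned}
&\text{Model I:}&&x\in\overline\Omega,&&\Lambda=\|g\|_q+\alpha k;\\
&\text{Model II:}&&B_R(x)\subset\Omega,&&\Lambda=\|g\|_q .
\end{aligned}
\end{equation}
The constant $C$ depends only on $\Omega$, $q$, $\kappa_0$ and a bound for $\Pe\|u\|_6$.

\subsection{The number of exceptional scales}

\begin{lemma}\label{l:count}
Let $\mu=\nu(\theta)$, $\sigma\in(0,1/4]$ and $\delta>0$. Let $x$ and $R=R_0\le r_0$ be as in \eqref{eq:adm}. The number of exceptional indices is bounded by a constant $J$ that depends only on $\delta,\Omega,\nu,\kappa,q,\alpha$ and on bounds for $\|g\|_q$ and $\Pe\|u\|_6$.
\end{lemma}

\begin{proof}
Put $N=\nu\circ K^{-1}$, so that $\mu=N(v)$. Since $N$ has a limit at infinity, there is $k$ such that the oscillation of $N$ on $[k,\infty)$ is at most $\delta/3$. By uniform continuity there is $C_\delta$ with
\[
|N(s)-N(s')|\le\delta/3+C_\delta|s-s'|\qquad\text{for }s,s'\in[0,k].
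\]
Let $V=\min\{v,k\}$ and $c_j=\inf_{\Omega_{R_j}(x)}V$. Then $0\le c_0\le c_1\le\dots\le k$ and
\[
|\mu-N(c_j)|\le2\delta/3+C_\delta(V-c_j)\qquad\text{in }\Omega_{R_j}.
\]
As $|\Omega_{R_j/2}|\le R_j^3$, every exceptional index satisfies
\begin{equation}\label{eq:cost}
R_j^{-3}\int_{\Omega_{R_j/2}}(V-c_j)>\frac{\delta}{3C_\delta}.
\end{equation}

On the other hand, $R_{j+1}\le R_j/4$ implies $\inf_{\Omega_{R_j/4}}V\le c_{j+1}$. Applying \eqref{eq:WH} with $c=c_j$ and summing, we get
\[
\sum_{j\ge0}R_j^{-3}\int_{\Omega_{R_j/2}}(V-c_j)\le C\sum_{j\ge0}\big(c_{j+1}-c_j+\Lambda R_j^\beta\big)\le C(k+\Lambda).
\]
Comparison with \eqref{eq:cost} shows that at most $3CC_\delta(k+\Lambda)/\delta$ indices are exceptional.
\end{proof}

\subsection{An estimate in $L^\infty$}

For $h\in L^1(\Omega)$ let $\mathcal Nh$ be the solution of $z-\Delta z=h$, $\partial_nz=0$. The kernel of $\mathcal N$ is bounded by $C|x-y|^{-1}$ and its gradient by $C|x-y|^{-2}$. Consequently
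\begin{equation}\label{eq:pot}
\|\mathcal Nh\|_\infty\le C\,P(h),\qquad P(h):=\sup_{x\in\Omega}\int_\Omega\frac{|h(y)|}{|x-y|}\,dy .
\end{equation}
If $P(h)<\infty$, then $\mathcal Nh\in H^1(\Omega)$. Indeed, for bounded $h$ we have $\|\mathcal Nh\|_{H^1}^2=\int h\,\mathcal Nh\le CP(h)\|h\|_1$, and the general case follows by truncating $h$.

The next lemma will be used only for uniqueness. It is an elliptic counterpart of the iteration estimate in \cite{PS}.

\begin{lemma}\label{l:Linf}
Let $a$ be a measurable function on $\pO$ with $0<a_0\le a\le a_1$. Let $z\in H^1(\Omega)\cap L^\infty(\Omega)$ satisfy
\[
\int_\Omega\nabla z\cdot\nabla\phi+\int_\pO az\phi=\int_\Omega(h+g)\phi+\int_\Omega\Phi\cdot\nabla\phi+\int_\pO\ell\phi\qquad\text{for all }\phi\in C^1(\overline\Omega).
\]
Then $\|z\|_\infty\le C\big(P(h)+\|g\|_q+\|\Phi\|_6+\|\ell\|_{L^\infty(\pO)}\big)$, where $C$ depends only on $\Omega,q,a_0,a_1$.
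\end{lemma}

\begin{proof}
The function $z-\mathcal Nh$ solves the same problem with $h$, $g$, $\ell$ replaced by $0$, $g+\mathcal Nh$, $\ell-a\mathcal Nh$. By \eqref{eq:pot} and homogeneity we may thus assume that $h=0$ and $\|g\|_q+\|\Phi\|_6+\|\ell\|_{L^\infty(\pO)}\le1$. Testing with $z$ gives $\|z\|_{H^1}\le C$.

Put $y=\max\{|z|,1\}$ and test with $(y^{s-1}-1)\operatorname{sign}z$, where $s\ge2$. The term containing $a$ is non-negative, so the Young and trace inequalities give
\[
\|y^{s/2}\|_{H^1}^2\le Cs^2\int_\Omega\big(1+|g|+|\Phi|^2\big)y^s .
\]
By the Sobolev and H\"older inequalities, $\|y\|_{3s}\le(Cs^2)^{1/s}\|y\|_{q's}$, where $q'=q/(q-1)<3$. Iterating over $s=2(3/q')^i$, $i=0,1,\dots$, we obtain $\|y\|_\infty\le C\|y\|_{2q'}\le C$.
\end{proof}

\section{Regularity of solutions of Model I. Proof of Theorem~\ref{th:I}}\label{s:I}

For a weak solution of either model, $w=u-u_b$ satisfies \eqref{eq:St} with
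\begin{equation}\label{eq:F}
\mu=\nu(\theta),\qquad F=\Rey\,u\otimes u-2\nu(\theta)e(u_b)+\nabla U .
\end{equation}
Here $U$ solves $-\Delta U=f$, $U|_\pO=0$, so that $\nabla U\in L^{q^*}$ with $q^*=3q/(3-q)>3$. Since $u\in L^6$, we have $F\in L^3$. Lemma~\ref{l:class}(i) and a covering argument give
\begin{equation}\label{eq:Mey}
\|\nabla w\|_p\le C\big(\|\nabla w\|_2+\|F\|_3\big).
\end{equation}
Therefore $u\in L^{p^*}$ with $p^*=3p/(3-p)>6$, and
\begin{equation}\label{eq:m0}
F\in L^{m_0}(\Omega)^{3\times3},\qquad m_0=\min\{p^*/2,q^*\}>3 .
\end{equation}
We write $\lambda_0=3-6/m_0>1$.

Proposition~\ref{p:decay} and Lemma~\ref{l:count}, with $R_0=r_0$, yield our central estimate.

\begin{proposition}\label{p:main}
Let $(u,\theta)$ be a weak solution of Model I and suppose that $F\in L^m$ with $3<m<\infty$. Then
\begin{equation}\label{eq:Mor}
\int_{\Omega_R(x)}|\nabla w|^2\le CR^{3-6/m}\big(\|\nabla w\|_2^2+\|F\|_m^2\big)\qquad\text{for all }x\in\overline\Omega,\ R>0 .
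\end{equation}
The constant depends only on $m,\Omega,\nu,\kappa,q,\alpha$ and on bounds for $\|g\|_q$ and $\Pe\|u\|_6$. In particular, it does not involve any norm of $\theta$ or of $H$.
\end{proposition}

\begin{proof}[\bf Proof of Theorem~\ref{th:I}]
We apply \eqref{eq:Mor} with $m=m_0$. Since $\lambda_0>1$, Morrey's Dirichlet growth theorem gives $u\in C^{(\lambda_0-1)/2}(\overline\Omega)$. Moreover
\[
\int_{\Omega_R(x)}H\le CR^{\lambda_0}\qquad\text{for all }x\in\overline\Omega,\ R>0 .
\]
Let $v_1=\mathcal NH$. Summation over dyadic annuli shows that $P(H)\le C$, so $v_1\in H^1\cap L^\infty$. With $\rho=|x-x'|$, the kernel bounds also give
\[
|v_1(x)-v_1(x')|\le C\sum_{R\le\rho}R^{\lambda_0-1}+C\rho\sum_{\rho<R\le2\operatorname{diam}\Omega}R^{\lambda_0-2},
\]
where $R$ runs over dyadic radii. Hence $v_1\in C^{\gamma_1}(\overline\Omega)$ for every $\gamma_1<\min\{1,\lambda_0-1\}$.

The remainder $v_2=v-v_1\in W^{1,6/5}(\Omega)$ satisfies
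\begin{equation}\label{eq:v2}
\int_\Omega(\nabla v_2\cdot\nabla\phi+v_2\phi)=\int_\Omega(v+g)\phi+\Pe\int_\Omega\theta u\cdot\nabla\phi+\alpha\int_\pO(\theta_e-\theta)\phi .
\end{equation}
We now know that $u$ is bounded. Since $v,\theta\in L^2(\Omega)$ and $\theta\in L^{4/3}(\pO)$, the right-hand side of \eqref{eq:v2} is a bounded functional on $H^1(\Omega)$. Solutions in $W^{1,6/5}$ are unique, so $v_2\in H^1(\Omega)$, and hence $\theta\in H^1(\Omega)$.

It follows that $v,\theta\in L^6(\Omega)$ and $\theta\in L^4(\pO)$. The right-hand side of \eqref{eq:v2} is therefore bounded on $W^{1,s'}(\Omega)$, where $s=\min\{6,q^*\}>3$. The $W^{1,s}$ estimate for the Neumann problem gives $v_2\in W^{1,s}(\Omega)\subset C^{1-3/s}(\overline\Omega)$. As $K^{-1}$ is Lipschitz continuous, $\theta$ is H\"older continuous. Each step is quantitative, which gives the stated dependence of $C$ and $\gamma$.

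Suppose finally that the data are smooth. Then $\mu$ and $F$ in \eqref{eq:F} belong to $C^\gamma(\overline\Omega)$, and the Schauder estimates for the Stokes system \cite{GM} give $u\in C^{1,\gamma}(\overline\Omega)$. Thus $H\in C^\gamma(\overline\Omega)$. The $L^s$ and Schauder estimates for the Neumann problem then give $\theta\in C^{2,\gamma}(\overline\Omega)$. Alternating the two Schauder estimates we obtain $u,\theta\in C^\infty(\overline\Omega)$.
\end{proof}

\section{Boundedness and interior regularity for Model II. Proof of Theorem~\ref{th:II}}\label{s:II}

A wall of prescribed temperature can absorb heat on every scale, and the count in Lemma~\ref{l:count} is not available at boundary points. We replace it by an alternative: a ball is either hot, and then the viscosity in it is close to $\nu_\infty$, or little heat is produced in it.

In this section $(u,\theta)$ is a weak solution of Model II, $w$ and $F$ are as in \eqref{eq:F}, and $d(x)=\operatorname{dist}(x,\pO)$. Constants may depend on the quantities listed in Theorem~\ref{th:I}.

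\subsection{Estimates near the wall}

\begin{lemma}\label{l:cold}
If $B_{4\rho}(y)\subset\Omega$, $4\rho\le r_0$ and $\inf_{B_\rho(y)}v\le k$, then $\int_{B_\rho(y)}|e(w)|^2\le C(1+k)\rho$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:WH} with $c=0$ and $R=4\rho$ to $\min\{v,k'\}$. In Model II the constant $\Lambda$ does not depend on $k'$, so letting $k'\to\infty$ gives
\[
\|v\|_{L^2(B_{2\rho})}\le C(1+k)\rho^{3/2}.
\]
Let $\phi$ be a smooth cut-off function between $B_\rho$ and $B_{2\rho}$. Since $\|u\|_{L^2(B_{2\rho})}\le C\rho\|u\|_6$, equation \eqref{eq:wt} yields
\[
\int H\phi=-\int v\Delta\phi-\Pe\int\theta u\cdot\nabla\phi-\int g\phi\le C(1+k)\big(\rho+\rho^{3/2}\big)+C\rho^{3-3/q}.
\]
The claim follows because $q>3/2$, $H\ge2\nu_0|e(u)|^2$, and $e(u_b)$ is bounded.
\end{proof}

\begin{lemma}\label{l:wall}
We have $E(x,R)\le CR$ for all $x\in\pO$ and $R>0$.
\end{lemma}

\begin{proof}
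It suffices to consider $R\le r_0$. Let $\ve,\eta\in(0,1)$, and choose $k$ such that $|\mu-\nu_\infty|\le\ve$ wherever $v>k$.

Cover $\Omega_{R/2}(x)\cap\{d\ge\eta R\}$ by at most $C\eta^{-3}$ balls of radius $\rho=\eta R/4$ with centres in this set. In each ball either $\inf v>k$, and then $|\mu-\nu_\infty|\le\ve$, or Lemma~\ref{l:cold} applies. The remaining strip $\Omega_{R/2}(x)\cap\{d<\eta R\}$ has measure at most $C\eta R^3$, and we use \eqref{eq:small} with its characteristic function. Recalling \eqref{eq:m0} and $R^{\lambda_0}\le R$, we find
\[
\int_{\Omega_{R/2}}|\mu-\nu_\infty|^2|e(w)|^2\le\big(\ve^2+C\eta^{1-2/p}\big)E(R)+C_{\ve,\eta}R .
\]
Inequality \eqref{eq:comp} with $\bar\mu=\nu_\infty$ now gives
\[
E(\sigma R)\le C\big(\sigma^3+\ve^2+\eta^{1-2/p}\big)E(R)+C_{\ve,\eta}R .
\]
Choose $\sigma$, and then $\ve$ and $\eta$, so that the coefficient of $E(R)$ is at most $\sigma/2$. Iterating from $R=r_0$ proves the lemma.
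\end{proof}

\subsection{Proof of Theorem~\ref{th:II}}

Let $x\in\Omega$ and let $x'\in\pO$ be a nearest boundary point. For $R\ge d(x)$ we have $E(x,R)\le E(x',2R)\le CR$. For smaller radii we apply Proposition~\ref{p:decay} and Lemma~\ref{l:count} with $R_0=\min\{d(x),r_0\}$, which is comparable to $d(x)$. Altogether,
\begin{equation}\label{eq:MorII}
E(x,R)\le CR\,\min\big\{1,(R/d(x))^{\lambda_0-1}\big\}\qquad\text{for all }x\in\Omega,\ R>0 .
\end{equation}
The same bound holds for $\int_{\Omega_R(x)}H$.

Since $w$ vanishes on $\pO$, Poincar\'e's inequality and Lemma~\ref{l:wall} show that the mean of $|w|^2$ over $B_{d(x)}(x)$ is bounded. By \eqref{eq:MorII}, the means of $w$ over $B_R(x)$ and $B_{R/2}(x)$ differ by at most $C(R/d(x))^{(\lambda_0-1)/2}$ when $R\le d(x)$. Hence $u$ is bounded in $\Omega$ and locally H\"older continuous.

The Dirichlet Green function of $-\Delta$ satisfies
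\[
0\le\mathcal G(x,y)\le C\min\big\{|x-y|^{-1},\,d(x)|x-y|^{-2}\big\},
\]
see \cite{GW}. For $v_1(x)=\int_\Omega\mathcal G(x,y)H(y)\,dy$, summation over dyadic radii gives
\[
0\le v_1(x)\le C\sum_{R\le d(x)}\Big(\frac R{d(x)}\Big)^{\lambda_0-1}+C\sum_{R>d(x)}\frac{d(x)}R\le C .
\]
As in Section~\ref{s:I}, $v_1\in H^1_0(\Omega)$ and $v_1$ is locally H\"older continuous.

The remainder $v_2=v-v_1$ solves
\[
-\Delta v_2=g-\Pe\,\dv(\theta u)\quad\text{in }\Omega,\qquad v_2=K(\theta_e)\quad\text{on }\pO .
\]
From $\theta u\in L^2$ we obtain $v_2\in H^1(\Omega)$. Then $\theta u\in L^6$, and so $v_2\in W^{1,s}(\Omega)$ with $s=\min\{6,q^*\}>3$. Thus $\theta$ is bounded and locally H\"older continuous. For smooth data we conclude with the interior Schauder estimates. \qed

\section{A contraction inequality for Model I. Proof of Theorem~\ref{th:U}}\label{s:uniq}

With Proposition~\ref{p:main} at hand, the argument of \cite{PS} can be applied to the difference of two solutions. Put $M=\|f\|_3+\|u_b\|_{C^1}$. In case (a) we assume $M\le1$. Throughout this section the constants are independent of $M$ and of the solutions.

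\subsection{Estimates that are linear in the load}

Let $(u,\theta)$ be a weak solution. Test \eqref{eq:wu} with $w$. The convective term reduces to $\Rey\int((u\cdot\nabla)u_b)\cdot w$, so
\[
\|\nabla w\|_2^2\le CM\|\nabla w\|_2+C\,\Rey\,M\big(\|\nabla w\|_2+M\big)\|\nabla w\|_2 .
\]
Hence $\|u\|_{H^1}\le CM$ in case (b), and also in case (a) if $M_0$ is small. In both cases $\Pe\|u\|_6$ is bounded, so the constant in \eqref{eq:Mor} is independent of $M$.

Next, $\|\nabla U\|_{12}\le CM$ and $\Rey\,M^2\le CM$. Thus \eqref{eq:Mey} gives $\|F\|_m\le CM$ for some $m>3$, and \eqref{eq:Mor} gives $\|u\|_\infty\le CM$. Then $\|F\|_{12}\le CM$, and a second application of \eqref{eq:Mor} yields $\int_{\Omega_R(x)}|\nabla u|^2\le CM^2R^{5/2}$. Summing over dyadic annuli, we arrive at
\begin{equation}\label{eq:lin}
\|u\|_\infty^2+\sup_{x\in\Omega}\int_\Omega\frac{|\nabla u(y)|^2}{|x-y|^2}\,dy\le CM^2 .
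\end{equation}

\subsection{Proof of Theorem~\ref{th:U}}

Let $(u^1,\theta^1)$ and $(u^2,\theta^2)$ be weak solutions. By Theorem~\ref{th:I} both temperatures belong to $H^1(\Omega)\cap C(\overline\Omega)$. We write $\tilde u=u^1-u^2$, and define $\tilde\theta$, $\tilde v$, $\tilde H$ in the same way. Let $L$ be the Lipschitz constant of $\nu$ on $[\underline\theta,\infty)$, where $\underline\theta=\min\{\inf\theta^1,\inf\theta^2\}$.

Test the difference of the equations \eqref{eq:wu} with $\tilde u\in\cV$. This gives
\[
\|\nabla\tilde u\|_2^2\le CLM\|\tilde\theta\|_\infty\|\nabla\tilde u\|_2+C\,\Rey\,M\|\nabla\tilde u\|_2^2 .
\]
The last term is zero in case (b), and can be absorbed in case (a) if $M_0$ is small. Therefore
\begin{equation}\label{eq:c1}
\|\nabla\tilde u\|_2\le CLM\|\tilde\theta\|_\infty .
\end{equation}

The function $\tilde v$ satisfies the equation of Lemma~\ref{l:Linf} with
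\[
h=\tilde H,\qquad\Phi=\Pe\,(\tilde\theta u^1+\theta^2\tilde u),\qquad g=0,\qquad\ell=0 .
\]
The coefficient $a$ is defined by $\alpha\tilde\theta=a\tilde v$ and can be chosen with values in $[\alpha/\kappa_1,\alpha/\kappa_0]$. We have
\[
|\tilde H|\le2L\|\tilde\theta\|_\infty|\nabla u^1|^2+2\nu_1\big(|\nabla u^1|+|\nabla u^2|\big)|\nabla\tilde u| .
\]
The Cauchy--Schwarz inequality and \eqref{eq:lin} give $P(\tilde H)\le CLM^2\|\tilde\theta\|_\infty+CM\|\nabla\tilde u\|_2$. Hence
\begin{equation}\label{eq:c2}
\|\tilde\theta\|_\infty\le C\big(LM^2+\Pe\,M\big)\|\tilde\theta\|_\infty+C\big(M+\Pe\|\theta^2\|_\infty\big)\|\nabla\tilde u\|_2 .
\end{equation}
Inserting \eqref{eq:c1} into \eqref{eq:c2}, we obtain the contraction inequality
\begin{equation}\label{eq:contr}
\|\tilde\theta\|_\infty\le C\Big[LM^2+\Pe\,M\big(1+L\|\theta^2\|_\infty\big)\Big]\|\tilde\theta\|_\infty .
\end{equation}
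It remains to show that the factor on the right-hand side is less than one. Then $\tilde\theta=0$, and $\tilde u=0$ by \eqref{eq:c1}.

\smallskip
\noindent\emph{Case (a).} For any weak solution, Lemma~\ref{l:Linf} applies to $v$ with $h=H$, $\Phi=\Pe\,\theta u$, $\ell=\alpha\theta_e$ and $av=\alpha\theta$. By \eqref{eq:lin},
\[
\|v\|_\infty\le C\big(M^2+\|g\|_q+\|\theta_e\|_\infty+M\|v\|_\infty\big).
\]
For small $M$ this gives $\|\theta^2\|_\infty\le C$. The factor in \eqref{eq:contr} is then at most $CM$, which is less than one if $M_0$ is small.

\smallskip
\noindent\emph{Case (b).} Here $M=t\|f_0\|_3$. Since $f_0$ is not a gradient, there is $\varphi_0\in\cV$ with $\int f_0\cdot\varphi_0=1$. Testing \eqref{eq:wu} with $\varphi_0$ gives $t\le C\|e(u)\|_2$, so every weak solution satisfies $\int_\Omega H\ge ct^2$ for some $c>0$.

Since $\theta\le v/\kappa_0$ and $\theta_e\ge0$, we have
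\[
-\Delta v=H+g\quad\text{in }\Omega,\qquad\partial_nv+\frac\alpha{\kappa_0}v\ge0\quad\text{on }\pO .
\]
The Green function of this Robin problem is bounded above by $C|x-y|^{-1}$. It is bounded below by a positive constant, because it is the time integral of a heat kernel that is continuous and strictly positive on $(0,\infty)\times\overline\Omega\times\overline\Omega$. Consequently $\underline\theta\ge c't^2-C$ with $c'>0$.

The hypothesis $s\nu'(s)\to0$ now implies $L=o(t^{-2})$ as $t\to\infty$. Since $\Pe=0$, the factor in \eqref{eq:contr} equals $CLM^2$ and tends to zero. \qed

\section{Summary}\label{s:sum}

We have shown that viscous heating cannot produce an interior singularity or an infinite temperature in a steady three-dimensional incompressible flow, provided that the viscosity is continuous, positive, and tends to a finite positive limit at high temperatures. This holds for all weak solutions and for data of any size. Under Newton's law of cooling the solutions are regular up to the wall, and they are unique for small loads and, in creeping flow, for large loads. The mechanism is that the heat source has a sign, so that the viscosity oscillates on only a bounded number of scales around each point.

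Three questions are not answered here. For a prescribed wall temperature we prove boundedness, but not continuity up to the wall. Viscosities that tend to zero or to infinity with the temperature, such as the exponential law or the power laws for gases, are not covered. Finally, the argument is stationary: in a time-dependent flow the temperature need not be a supersolution of an elliptic equation at each instant.

\end{document}
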